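\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Cp}{\mathscr{C}_\varphi}
\newcommand{\Ht}{\mathscr{H}^2}
\newcommand{\Gp}{\mathscr{G}_{\geq1}}
\newcommand{\Ti}{{\mathbb{T}^\infty}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\nn}{\mathfrak{n}}

\begin{document}
\title[Approximation numbers and compactness]{Approximation numbers and compactness of composition operators of positive characteristic on the $H^2$ space of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider composition operators $\Cp$ on the Hardy space $\Ht$ of Dirichlet series, with symbols $\varphi(s)=c_0s+\varphi_0(s)$ and $c_0\geq1$. Brevig and Perfekt compared the $n$th approximation number of $\Cp$ with $\|n^{-\varphi}\|$ when the primes occurring in $\varphi_0$ are sparse. We determine exactly for which sets of primes each half of this comparison holds, and we find the exponent of decay for every symbol. We also characterize the compactness of $\Cp$ through the Nevanlinna counting functions of the vertical limits of $\varphi$. The pointwise criterion, known to be valid for one prime, is shown to fail for any two primes. This answers a question of Bayart.
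\end{abstract}

\subjclass[2020]{Primary 47B33. Secondary 30B50, 30H10.}
\maketitle

\section{Introduction}
The space $\Ht$ consists of the Dirichlet series $f(s)=\sum_{n\geq1}b_nn^{-s}$ for which $\|f\|^2=\sum_{n\geq1}|b_n|^2$ is finite. Write $e_n(s)=n^{-s}$ and $\mathbb{C}_\theta=\{s:\mre s>\theta\}$. The symbols of bounded composition operators $\Cp f=f\circ\varphi$ on $\Ht$ were identified by Gordon and Hedenmalm \cite{GH99}. Our subject is the class $\Gp$ of symbols of positive characteristic,
\[\varphi(s)=c_0s+\sum_{n=1}^\infty c_nn^{-s}=c_0s+\varphi_0(s).\]
Here $c_0$ is a positive integer, $\varphi_0$ converges uniformly in $\mathbb{C}_\varepsilon$ for each $\varepsilon>0$, and $\mre\varphi_0\geq0$ in $\mathbb{C}_0$. To such a symbol we attach
\[\vartheta=\inf_{s\in\mathbb{C}_0}\mre\varphi_0(s)\qquad\text{and}\qquad\Phi(x)=\|x^{-\varphi_0}\|,\quad x\geq1.\]
Thus $\Phi(n)=\|\Cp e_n\|$.

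Let $a_n(\Cp)$ be the $n$th approximation number, that is, the distance from $\Cp$ to the operators of rank less than $n$. For general symbols, the work of Bayart, Queff\'elec and Seip \cite{BQS16} gives
\begin{equation}\label{eq:BQS}
p_n^{-\mre c_1}\leq a_n(\Cp)\leq n^{-\vartheta},
\end{equation}
where $p_n$ is the $n$th prime (see \cite[Thm.~1.1]{BP22}). The two exponents differ unless $\varphi_0$ is constant. More is known when few primes are involved. For a set of primes $\PP$, let $\MM(\PP)$ be the set of positive integers all of whose prime factors lie in $\PP$, and let $\PP^\perp$ be the complementary set of primes. The series $\varphi_0$ is \emph{supported} on $\PP$ if $c_n=0$ for $n\notin\MM(\PP)$.

\begin{theorem}[Brevig--Perfekt {\cite[Thms.~1.2 and 1.3]{BP22}}]\label{thm:BP}
Let $\varphi\in\Gp$, with $\varphi_0$ supported on $\PP$.
\begin{enumerate}
\item[(a)] If $\sum_{p\in\PP}p^{-1}<\infty$, then $a_n(\Cp)\gg\Phi(n)$ and $a_n(\Cp)=n^{-\vartheta+o(1)}$.
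\item[(b)] If $\vartheta>0$ and $\sum_{p\in\PP}p^{-2\vartheta/(1+2\vartheta)}<\infty$, then $a_n(\Cp)\ll\Phi(n)$.
\end{enumerate}
\end{theorem}

Our first result replaces these hypotheses by necessary and sufficient conditions. For each value of $\vartheta$, one of the two estimates needs no hypothesis at all.

\begin{theorem}\label{thm:main}
Fix $c_0\geq1$, $\vartheta\geq0$ and a non-empty set of primes $\PP$. Consider the symbols $\varphi\in\Gp$ with these values of $c_0$ and $\vartheta$ and with $\varphi_0$ supported on $\PP$.
\begin{enumerate}
\item[(a)] The estimate $a_n(\Cp)\gg\|\Cp e_n\|$ holds for each such symbol if and only if
\[\vartheta<1/2\qquad\text{or}\qquad\sum_{p\in\PP}p^{-1}<\infty.\]
\item[(b)] The estimate $a_n(\Cp)\ll\|\Cp e_n\|$ holds for each such symbol if and only if
\[\vartheta\geq1/2\qquad\text{or}\qquad\sum_{p\in\PP}p^{-2\vartheta}<\infty.\]
\end{enumerate}
Hence $a_n(\Cp)\asymp\|\Cp e_n\|$ for each such symbol if and only if $\sum_{p\in\PP}p^{-\min(1,2\vartheta)}<\infty$.
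\end{theorem}

When the lower estimate fails, it does so by very little. In particular, the upper bound in \eqref{eq:BQS} always has the correct exponent.

\begin{theorem}\label{thm:loglog}
Let $\varphi\in\Gp$, with $\varphi_0$ supported on an arbitrary set $\PP$. Then
\begin{equation}\label{eq:loglog}
a_n(\Cp)\gg\Phi(nZ_n),\qquad Z_n=\prod_{p\in\PP,\ p\leq\log n}\Big(1-\frac1p\Big)^{-1}.
\end{equation}
Consequently, every $\varphi\in\Gp$ satisfies, as $n\to\infty$,
\[a_n(\Cp)\gg\Phi(n\log\log n)\qquad\text{and}\qquad a_n(\Cp)=n^{-\vartheta+o(1)}.\]
For all $c_0\geq1$ and $\vartheta>1/2$ there is a symbol for which
\[a_n(\Cp)\asymp\Phi(n\log\log n)\asymp(\log\log n)^{-\vartheta}\Phi(n).\]
\end{theorem}

Theorem~\ref{thm:BP} rests on an orthogonal decomposition of $\Cp$ indexed by $\MM(\PP^\perp)$, which is vacuous if $\varphi_0$ involves every prime. We shall see that an approximate decomposition is always available: at frequencies near $N$, the primes exceeding a fixed power of $\log N$ may be treated as absent from $\varphi_0$. This comes from hypercontractivity.

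Our second topic is compactness. The Nevanlinna counting function
\[N_\varphi(w)=\sum_{\varphi(s)=w}\mre s,\qquad w\in\mathbb{C}_0,\]
in which solutions $s\in\mathbb{C}_0$ are counted with multiplicity, satisfies
\begin{equation}\label{eq:littlewood}
N_\varphi(w)\leq\mre w/c_0
\end{equation}
by \cite[Prop.~3]{Bayart03}. The analogue of Shapiro's condition \cite{Shapiro87} is
\begin{equation}\label{eq:shapiro}
\lim_{\mre w\to0^+}\frac{N_\varphi(w)}{\mre w}=0.
\end{equation}
Bayart \cite{Bayart03,Bayart24} showed that \eqref{eq:shapiro} implies compactness. The converse was proved by Bailleul \cite{Bailleul15} for finitely valent symbols supported on finitely many primes, and by Brevig and Perfekt \cite[Thm.~1.5]{BP22} for symbols supported on one prime. Kouroupis \cite{Kouroupis} has a further necessary condition for a restricted class of symbols. The general problem is posed in \cite[Prob.~3]{BP21}. Bayart \cite[Sec.~3.3]{Bayart24} asked for a necessary condition in terms of counting functions which is valid for all symbols, and whether \eqref{eq:shapiro} is necessary when there are finitely many primes.

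To state the answers, let $\mathscr{P}_x$ be the span of $\{e_n:n\leq x\}$ and put
\[\Lambda_\varphi(\sigma,x)=\sup_{f\in\mathscr{P}_x,\ \|f\|=1}\int_\Ti|f^\ast(\chi^{c_0})|^2N_{\varphi_\chi}(\sigma)\,d\mu(\chi).\]
The vertical limits $\varphi_\chi$ and boundary values $f^\ast$ are recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:compact}
Let $\varphi\in\Gp$. The operator $\Cp$ is compact on $\Ht$ if and only if
\[\lim_{\sigma\to0^+}\frac{\Lambda_\varphi(\sigma,e^{A/\sigma})}{\sigma}=0\qquad\text{for every }A>0.\]
In particular, compactness always implies that $\int_\Ti N_{\varphi_\chi}(\sigma)\,d\mu(\chi)=o(\sigma)$.
\end{theorem}

In general $\Lambda_\varphi$ is the norm of a finite multiplicative Toeplitz matrix, and we have no purely geometric description of it. If $\varphi_0$ is supported on $d<\infty$ primes, then $\varphi_\chi$ depends only on a point $\chi\in\mathbb{T}^d$, and such a description exists. Let $I(\xi,\sigma)\subseteq\mathbb{T}^d$ be the product of the arcs of length $2\sigma$ centered at the coordinates of $\xi$.

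\begin{corollary}\label{cor:finite}
Let $\varphi\in\Gp$, with $\varphi_0$ supported on $d<\infty$ primes. Then $\Cp$ is compact if and only if
\[\sup_{\xi\in\mathbb{T}^d}\frac1{\mu(I(\xi,\sigma))}\int_{I(\xi,\sigma)}N_{\varphi_\chi}(\sigma)\,d\mu(\chi)=o(\sigma),\qquad\sigma\to0^+.\]
\end{corollary}

The averaging cannot be dropped as soon as $d\geq2$.

\begin{theorem}\label{thm:counter}
Condition \eqref{eq:shapiro} is not necessary for compactness.
\begin{enumerate}
\item[(a)] For any $c_0\geq1$ and distinct primes $p,q$, there is $\varphi=c_0s+\varphi_0$ in $\Gp$, with $\varphi_0$ supported on $\{p,q\}$, such that $\Cp$ is compact and \eqref{eq:shapiro} fails.
\item[(b)] There is a univalent $\varphi\in\Gp$ such that $\Cp$ is compact and \eqref{eq:shapiro} fails.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:shapiro} characterizes compactness among the symbols supported on $\PP$ precisely when $|\PP|\leq1$, and neither of Bailleul's hypotheses can be removed.

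\subsection*{Organization}
Section~\ref{sec:prelim} contains background and a change of variables formula. The estimates in Theorems~\ref{thm:main} and \ref{thm:loglog} are proved in Section~\ref{sec:orth}, and their sharpness in Section~\ref{sec:affine}. Section~\ref{sec:compact} treats Theorem~\ref{thm:compact} and its corollary, and Section~\ref{sec:counter} treats Theorem~\ref{thm:counter}.

\subsection*{Notation}
We write $X\ll Y$ or $Y\gg X$ if $X\leq CY$, and $X\asymp Y$ if $X\ll Y\ll X$. Constants may depend on the symbol. The trace norm and the Hilbert--Schmidt norm are $\|\cdot\|_{S_1}$ and $\|\cdot\|_{S_2}$.

\section{Preliminaries}\label{sec:prelim}
We identify the infinite torus $\Ti$ with the group of completely multiplicative functions $\chi$ from the positive rationals to $\mathbb{T}$. Normalized Haar measure is denoted by $\mu$, and $\widehat w(r)=\int\chi(r)w(\chi)\,d\mu(\chi)$. For $f(s)=\sum b_nn^{-s}$, put
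\[f_\chi(s)=\sum b_n\chi(n)n^{-s},\qquad f^\ast(\chi)=\lim_{\sigma\to0^+}f_\chi(\sigma),\qquad\varphi_\chi(s)=c_0s+(\varphi_0)_\chi(s).\]

The following facts can be found in \cite{GH99} and \cite[Sec.~2]{BP22}. The map $f\mapsto f^\ast$ is an isometry from $\Ht$ into $L^2(\Ti)$. Each $\varphi_\chi$ lies in $\Gp$ and has the same $\vartheta$ as $\varphi$, and $(\Cp f)_\chi=f_{\chi^{c_0}}\circ\varphi_\chi$. The boundary value $\varphi_0^\ast$ exists almost everywhere, and $u=\mre\varphi_0^\ast$ has essential infimum $\vartheta$. Since $\mathscr{C}_{\varphi-\vartheta}$ is a contraction,
\begin{equation}\label{eq:tail}
\|\Cp f\|\leq x^{-\vartheta}\|f\|\qquad\text{if }f\perp\mathscr{P}_x.
\end{equation}
From $\Phi(x)^2=\int x^{-2u}\,d\mu$ we get, for $x,y\geq1$,
\begin{equation}\label{eq:Phi}
\Phi(x)\Phi(y)\leq\Phi(xy)\leq y^{-\vartheta}\Phi(x),\qquad\Phi(x)=x^{-\vartheta+o(1)}\quad(x\to\infty).
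\end{equation}
The first inequality is Chebyshev's, since $x^{-2u}$ and $y^{-2u}$ both decrease with $u$. In particular $\Phi(Cx)\asymp\Phi(x)$ for fixed $C$. When comparing $a_n(\Cp)$ with $\Phi(n)$, we may therefore take $n$ large and change it by a constant factor.

\begin{lemma}[{\cite[Lem.~3.1]{BP22}}]\label{lem:orth}
Let $\varphi_0$ be supported on $\PP$. For $j\in\MM(\PP^\perp)$, let $\Ht_j$ be the closed span of $\{e_{jk}:k\in\MM(\PP)\}$. Then $\Ht=\bigoplus_j\Ht_j$, and the spaces $\Cp\Ht_j$ are mutually orthogonal.
\end{lemma}

For a Hermitian matrix $M$ and $\lambda>0$, let $\nn(M,\lambda)$ be the number of eigenvalues greater than $\lambda$. We have the standard inequalities
\begin{equation}\label{eq:weyl}
\nn(M+M',2\lambda)\leq\nn(M,\lambda)+\nn(M',\lambda),\qquad\nn(M,\lambda)\leq\lambda^{-q}\|M\|_{S_q}^q.
\end{equation}
If $P$ is the orthogonal projection onto a subspace $V$ of dimension at most $m$, then $a_{m+n}(\Cp)\leq a_n((I-P)\Cp)$, whence
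\begin{equation}\label{eq:HS}
n\,a_{m+n}(\Cp)^2\leq\sum_{l=1}^\infty\dist(\Cp e_l,V)^2.
\end{equation}

Put $\zeta_\PP(s)=\sum_{k\in\MM(\PP)}k^{-s}$. Besides Mertens' estimate $\prod_{p\leq y}(1-1/p)^{-1}\asymp\log y$, we need the upper bound sieve and the fundamental lemma in the following form (see \cite[Ch.~2]{HR74}).

\begin{lemma}\label{lem:sieve}
\textup{(i)} For $x\geq1$ and $y\geq2$, at most $1+Cx/\log y$ integers in $[1,x]$ have no prime factor $p\leq y$. The constant $C$ is absolute.

\textup{(ii)} Fix $A>0$. As $x\to\infty$, uniformly for sets $\Sm$ of primes not exceeding $(\log x)^A$, we have $|\MM(\Sm^\perp)\cap[1,x]|=(1+o(1))x/\zeta_\Sm(1)$.
\end{lemma}

We abbreviate $N_{\varphi_\chi}$ to $N_\chi$. Since $\varphi_\chi(s)$ is continuous on $\Ti\times\mathbb{C}_0$, Hurwitz's theorem shows that $N_\chi(w)$ is lower semicontinuous in $(\chi,w)$, and hence measurable. For real $t$, let $\chi_t(n)=\chi(n)n^{-it}$. Then
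\begin{equation}\label{eq:flow}
\varphi_{\chi_t}(s)=\varphi_\chi(s+it)-ic_0t,\qquad N_{\chi_t}(w)=N_\chi(w+ic_0t).
\end{equation}
As $\chi\mapsto\chi_t$ preserves $\mu$, it follows that for a Dirichlet polynomial $f$ the quantity
\[Q_w(f)=\int_\Ti|f_{\chi^{c_0}}(w)|^2N_\chi(w)\,d\mu(\chi)\]
depends only on $\mre w$. The next lemma is a relative of the change of variables formulas in \cite{Bayart03,Bayart24,BP22}. We need an identity which involves the unrestricted counting function, and we obtain it by a mass transport argument.

\begin{lemma}\label{lem:stanton}
If $\varphi\in\Gp$ and $f$ is a Dirichlet polynomial, then
\[\|\Cp f\|^2=|f(+\infty)|^2+4c_0\int_0^\infty Q_\sigma(f')\,d\sigma.\]
\end{lemma}
\begin{proof}
Let $g=\Cp f$. For integers $k,l$, let $E_{k,l}(\chi)$ be the set of $s\in\mathbb{C}_0$ with $k\leq\mim s<k+1$ and $c_0l\leq\mim\varphi_\chi(s)<c_0(l+1)$. With $dA$ denoting area measure, put
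\[m_{k,l}=\int_\Ti\int_{E_{k,l}(\chi)}|g_\chi'(s)|^2\mre s\,dA(s)\,d\mu(\chi).\]
By \eqref{eq:flow} with $t=1$ we have $m_{k,l}=m_{k+1,l+1}$. Hence $\sum_lm_{0,l}=\sum_km_{k,0}$. Parseval's identity and the formula $4\int_0^\infty n^{-2\sigma}\sigma\,d\sigma=(\log n)^{-2}$ show that the first sum is $(\|g\|^2-|f(+\infty)|^2)/4$. The substitution $w=\varphi_\chi(s)$ turns the second sum into the integral of $Q_w(f')$ over $\{w\in\mathbb{C}_0:0\leq\mim w<c_0\}$, which is $c_0\int_0^\infty Q_\sigma(f')\,d\sigma$.
\end{proof}

The map $\chi\mapsto\chi^{c_0}$ preserves $\mu$. By \eqref{eq:littlewood}, it therefore sends the measure $c_0N_\chi(\sigma)\,d\mu\,d\sigma$ to a measure $W_\sigma(\chi)\,\sigma\,d\mu\,d\sigma$ with $0\leq W_\sigma\leq1$. Thus
\begin{equation}\label{eq:W}
\|\Cp f\|^2=|f(+\infty)|^2+4\int_0^\infty\int_\Ti|f_\chi'(\sigma)|^2W_\sigma(\chi)\,d\mu(\chi)\,\sigma\,d\sigma.
\end{equation}
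We have $W_\sigma=0$ for $\sigma\leq\vartheta$. If $\varphi_0$ is supported on $\PP$, then $W_\sigma$ depends only on the coordinates $\chi(p)$ with $p\in\PP$.

\section{Approximate orthogonal decomposition}\label{sec:orth}
The following estimate is our substitute for Lemma~\ref{lem:orth}. It will be applied to weights of small mass, so it matters that the norm on the right is close to the $L^1$-norm.

\begin{lemma}\label{lem:decouple}
Let $y\geq2$, $\varepsilon=y^{-1/4}$ and $\Sm=\PP\cap[2,y]$. If $w\in L^\infty(\Ti)$ depends only on the coordinates in $\PP$, then
\[\sum_{\substack{j,j'\in\MM(\Sm^\perp),\ j\neq j'\\ j\leq J,\ j'\leq J'}}|\widehat w(j/j')|^2\leq\varepsilon\sqrt{JJ'}\,\|w\|_{L^{1+\varepsilon}}^2.\]
\end{lemma}
\begin{proof}
Weissler's inequality \cite{Weissler80} for the Poisson semigroup states that
\[\sum_{k\in\mathbb{Z}}\varepsilon^{|k|}|\widehat g(k)|^2\leq\|g\|_{L^{1+\varepsilon}(\mathbb{T})}^2.\]
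It extends to several variables by the usual iteration with Minkowski's inequality (compare \cite{Bayart02}). If $\Omega$ counts prime factors with multiplicity, this gives
\[\sum_{\gcd(a,b)=1}\varepsilon^{\Omega(ab)}|\widehat w(a/b)|^2\leq\|w\|_{L^{1+\varepsilon}}^2.\]
A reduced fraction $a/b$ arises as $j/j'$ at most $\min(J/a,J'/b)\leq\sqrt{JJ'/(ab)}$ times. If it contributes a non-zero term, then $ab>1$ and all prime factors of $ab$ lie in $\PP\setminus\Sm$. They exceed $y$, so $(ab)^{-1/2}\leq\varepsilon^{2\Omega(ab)}\leq\varepsilon^{1+\Omega(ab)}$.
\end{proof}

For the rest of this section, $N$ is a sufficiently large integer and $L=\log N$. The probability measure $d\rho(\sigma)=4L^2N^{-2\sigma}\sigma\,d\sigma$ on $(0,\infty)$ satisfies
\begin{equation}\label{eq:rho}
\rho((\theta,\infty))=(1+2\theta L)N^{-2\theta},\qquad\int_0^\infty\|W_\sigma\|_{L^1}\,d\rho(\sigma)=\Phi(N)^2,
\end{equation}
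where the second identity is \eqref{eq:W} for $f=e_N$.

We start with the lower bounds. Let $\varphi_0$ be supported on $\PP$, fix $\theta>\vartheta$, and set
\begin{gather*}
y=L^{16\theta+16},\qquad\Sm=\PP\cap[2,y],\qquad Z=\zeta_\Sm(1)\ll\log L,\\
\mathscr{J}=\MM(\Sm^\perp)\cap(N/L,NL],\qquad\mathscr{K}=\MM(\Sm)\cap[1,L].
\end{gather*}
By \eqref{eq:Phi} and \eqref{eq:rho}, the number $\kappa=\int_0^\theta\|W_\sigma\|_{L^1}\,d\rho(\sigma)$ satisfies
\[N^{-2\theta}\leq\Phi(N)^2/2\leq\kappa\leq1.\]
For $x>0$, define a positive semidefinite matrix $B(x)$ on $\ell^2(\mathscr{K})$ by
\[\langle B(x)b,b\rangle=\int_0^\theta x^{-2\sigma}\int_\Ti\Big|\sum_{k\in\mathscr{K}}b_k\chi(k)k^{-\sigma}\Big|^2W_\sigma(\chi)\,d\mu(\chi)\,d\rho(\sigma).\]
The function $h(x)=\nn(B(x),\kappa/2)$ is non-increasing and at most $L$. Note that
\begin{equation}\label{eq:diag}
B(x)_{k,k}\geq\kappa\qquad\text{if }xk\leq1.
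\end{equation}

\begin{lemma}\label{lem:blocks}
If $1\leq n\leq\sum_{j\in\mathscr{J}}h(j/N)-64N/L$, then $a_n(\Cp)\geq\Phi(N)/4$.
\end{lemma}
\begin{proof}
The products $jk$ with $(j,k)\in\mathscr{J}\times\mathscr{K}$ are distinct. Given $b\in\ell^2(\mathscr{J}\times\mathscr{K})$, let $f=\sum b_{j,k}Le_{jk}/\log(jk)$. Then $\|f\|^2\leq2\|b\|^2$, and \eqref{eq:W} gives
\[\|\Cp f\|^2\geq\int_0^\theta\int_\Ti\Big|\sum_{j,k}b_{j,k}\chi(jk)\Big(\frac{jk}N\Big)^{-\sigma}\Big|^2W_\sigma\,d\mu\,d\rho(\sigma)=:\langle Mb,b\rangle.\]
Write $M=M_0+M_1$, where $M_0=\bigoplus_{j\in\mathscr{J}}B(j/N)$ consists of the entries with $j=j'$. For each pair $k,k'\in\mathscr{K}$, apply Lemma~\ref{lem:decouple} to $w(\chi)=\chi(k/k')W_\sigma(\chi)$. Since $(jk/N)^{-\sigma}\leq L^\theta$ and $\varepsilon=L^{-4\theta-4}$, Minkowski's inequality yields
\[\|M_1\|_{S_2}\leq L^{2\theta+1}\sqrt{\varepsilon NL}\int_0^\theta\|W_\sigma\|_{L^{1+\varepsilon}}\,d\rho(\sigma)\leq\sqrt{N/L}\;\kappa^{1/(1+\varepsilon)}\leq2\kappa\sqrt{N/L}.\]
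Here we used $0\leq W_\sigma\leq1$, H\"older's inequality, and $\kappa^{-\varepsilon}\leq e^{2\theta L\varepsilon}\leq2$. By \eqref{eq:weyl},
\[\nn(M,\kappa/4)\geq\nn(M_0,\kappa/2)-64N/L\geq n.\]
Thus $\|\Cp f\|^2\geq\kappa\|f\|^2/8\geq\Phi(N)^2\|f\|^2/16$ on a space of dimension $n$.
\end{proof}

For integers $1\leq i\leq L$, let $x_i$ be the length of the interval $\{x\in(0,L]:h(x)\geq i\}$. Then
\begin{equation}\label{eq:count}
|\{j\in\mathscr{J}:h(j/N)\geq i\}|\geq\frac NZ\Big(\frac{x_i}2-\frac2L\Big).
\end{equation}
This is trivial if $x_i\leq4/L$, and otherwise it follows from Lemma~\ref{lem:sieve}~(ii).

\begin{proof}[Proof of Theorem~\ref{thm:loglog}: Lower bound]
By \eqref{eq:diag} with $k=1$ we have $x_1\geq1$. Since $Z\ll\log L$, Lemma~\ref{lem:blocks} and \eqref{eq:count} show that $a_n(\Cp)\geq\Phi(N)/4$ whenever $n\leq N/(3Z)$. By Mertens' estimate there is $C=C(\theta)\geq1$ such that $Z\leq CZ_n$ if $n$ is large and $n\leq N\leq n^2$. The choice $N=\lceil3CnZ_n\rceil$ proves \eqref{eq:loglog}. The two consequences follow from $Z_n\ll\log\log n$, \eqref{eq:Phi} and \eqref{eq:BQS}.
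\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(a): Sufficiency]
If $\sum_{p\in\PP}p^{-1}<\infty$, then $Z_n$ is bounded and \eqref{eq:loglog} applies. Suppose that $\vartheta<1/2$. We may take $\PP$ to be the set of all primes, and we choose $\theta\in(\vartheta,1/2)$. Put
\[D(\lambda)=\int_0^\infty\nn(B(x),\lambda)\,dx.\]
For $t\geq1$ we have $B(x)\leq t^{2\theta}B(tx)$, and hence $D(t^{2\theta}\lambda)\leq D(\lambda)/t$. Therefore
\[\frac{2\theta}{1-2\theta}\lambda D(\lambda)\geq\int_\lambda^\infty D(r)\,dr=\int_0^\infty\tr(B(x)-\lambda)_+\,dx\geq\sum_{k\leq L}\int_0^\infty(B(x)_{k,k}-\lambda)_+\,dx.\]
For $\lambda=\kappa/2$, the last sum is at least $\lambda\sum_{k\leq L}1/k$ by \eqref{eq:diag}. We conclude that $\int_0^\infty h(x)\,dx\gg\log L$. Either $h\geq1$ on $(0,L]$ or $h=0$ on $[L,\infty)$, so in both cases
\[\sum_ix_i=\int_0^Lh(x)\,dx\gg\log L.\]
Summing \eqref{eq:count} over $i$ gives $\sum_{j\in\mathscr{J}}h(j/N)\gg N(\log L)/Z\gg N$. By Lemma~\ref{lem:blocks}, there is $c>0$ such that $a_n(\Cp)\geq\Phi(N)/4$ for $n\leq cN$.
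\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(b): Sufficiency]
It is enough to show that $a_{CN}(\Cp)\ll\Phi(N)$ for some fixed integer $C$.

\emph{The case $\vartheta>1/2$.} Let $V=\Cp\mathscr{P}_N$ in \eqref{eq:HS}. By \eqref{eq:Phi},
\[Na_{2N}(\Cp)^2\leq\Phi(N)^2\sum_{n>N}(N/n)^{2\vartheta}\ll N\Phi(N)^2.\]

\emph{The case $\vartheta<1/2$.} By assumption $\zeta_\PP(2\vartheta)<\infty$; here, as in the statement of the theorem, we treat $\vartheta>0$, and we return to $\vartheta=0$ in the remark after the proof. Let $T_j$ be the restriction of $\Cp$ to $\Ht_j\cap\mathscr{P}_N^\perp$, and let $X=N\zeta_\PP(2\vartheta)^{1/(2\vartheta)}$. By \eqref{eq:Phi},
\[\|T_j\|_{S_2}^2=\sum_{k\in\MM(\PP),\ jk>N}\Phi(jk)^2\leq(X/j)^{2\vartheta}\Phi(N)^2.\]
So $T_j$ has at most $(X/j)^{2\vartheta}$ singular values greater than $\Phi(N)$, and none if $j>X$. In total there are at most $X/(1-2\vartheta)\ll N$ of them, and Lemma~\ref{lem:orth} completes this case.

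\emph{The case $\vartheta=1/2$.} Put $\lambda=\Phi(N)^2=N^{-1+o(1)}$. We first move all the weights $W_\sigma$ to the line $\sigma=1/2$. Let $f\in\mathscr{P}_{N^2}\ominus\mathscr{P}_N$ and $g=f'/L$, so that $\|g\|\leq2\|f\|$. The Poisson kernel $P_\eta(t)=\eta/(\pi(\eta^2+t^2))$ satisfies $\int(n/N)^{-it}P_\eta(t)\,dt=(n/N)^{-\eta}$ for $n\geq N$. By the Cauchy--Schwarz inequality,
\[|g_\chi(1/2+\eta)|^2\leq N^{-2\eta}\int_{\mathbb{R}}|g_{\chi_t}(1/2)|^2P_\eta(t)\,dt.\]
Inserting this into \eqref{eq:W}, we obtain
\begin{equation}\label{eq:sweep}
\|\Cp f\|^2\leq\int_\Ti|g_\chi(1/2)|^2w(\chi)\,d\mu(\chi),
\end{equation}
where
\[w(\chi)=N\int_{1/2}^\infty\int_{\mathbb{R}}W_\sigma(\chi_{-t})P_{\sigma-1/2}(t)\,dt\,d\rho(\sigma).\]
By \eqref{eq:rho}, $0\leq w\leq2L$ and $\|w\|_{L^1}=N\lambda$.

We now redefine the parameters. Let $\Sm$ be the set of all primes up to $y=L^{24}$, and put $\varepsilon=L^{-6}$, $Z=\zeta_\Sm(1)$, $\mathscr{J}=\MM(\Sm^\perp)\cap[1,N^2]$ and $\mathscr{K}=\MM(\Sm)\cap[1,N^2]$. Then
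\[\|w\|_{L^{1+\varepsilon}}\leq N\lambda\big(2L/(N\lambda)\big)^\varepsilon\leq2N\lambda.\]
Define $M$ on $\ell^2(\mathscr{J}\times\mathscr{K})$ by
\[\langle Mb,b\rangle=\int_\Ti\Big|\sum_{j,k}b_{j,k}\frac{\chi(jk)}{\sqrt{jk}}\Big|^2w\,d\mu,\]
and split $M=M_0+M_1$ according to whether $j=j'$ or not.

We have $M_0=\bigoplus_{j\in\mathscr{J}}j^{-1}B$, where $0\leq B\leq2L\operatorname{diag}(1/k)$ and $\tr B\leq ZN\lambda$. An eigenvalue $\beta$ of $B$ contributes to $\nn(M_0,\lambda)$ once for each $j\in\mathscr{J}$ with $j<\beta/\lambda$. Lemma~\ref{lem:sieve}~(i) therefore gives
\[\nn(M_0,\lambda)\leq\nn(B,\lambda)+\frac{C\tr B}{\lambda\log y}\leq\nn(B,\lambda)+O(N).\]
Since $\log\zeta_\Sm(47/48)\ll y^{1/48}=\sqrt L$, Rankin's trick shows that
\[\nn(B,\lambda)\leq|\MM(\Sm)\cap[1,2L/\lambda]|\leq(2L/\lambda)^{47/48}\zeta_\Sm(47/48)\leq N.\]

To estimate $M_1$, let $z$ denote the coordinates of $\chi$ in $\Sm$, and let $w_z$ be $w$ with these coordinates frozen. Then $M_1=\int E_z\otimes R_z\,d\mu(z)$. Here $R_z$ has entries $z(k/k')/\sqrt{kk'}$, so that $\|R_z\|_{S_1}\leq Z$, while $E_z$ has zero diagonal and off-diagonal entries $\widehat{w_z}(j/j')/\sqrt{jj'}$. Divide $E_z$ into $O(L^2)$ dyadic blocks $J/2<j\leq J$, $J'/2<j'\leq J'$. Such a block has rank at most $\sqrt{JJ'}$. By Lemma~\ref{lem:decouple}, the square of its Hilbert--Schmidt norm is at most $4\varepsilon\|w_z\|_{L^{1+\varepsilon}}^2/\sqrt{JJ'}$. Its trace norm is thus at most $2\sqrt\varepsilon\|w_z\|_{L^{1+\varepsilon}}$, and
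\[\|M_1\|_{S_1}\ll ZL^2\sqrt\varepsilon\,\|w\|_{L^{1+\varepsilon}}\ll N\lambda.\]

By \eqref{eq:weyl}, we have proved that $\nn(M,2\lambda)\ll N$. Hence \eqref{eq:sweep} gives $\|\Cp f\|^2\leq8\lambda\|f\|^2$ on a subspace of codimension $O(N)$ in $\mathscr{P}_{N^2}\ominus\mathscr{P}_N$. On $\mathscr{P}_{N^2}^\perp$, the norm of $\Cp$ is at most $N^{-1}\leq\Phi(N)$ by \eqref{eq:tail}. So $\Cp$ has norm at most $4\Phi(N)$ on a subspace of codimension $O(N)$ in $\Ht$.
\end{proof}

\subsection*{Remark on $\vartheta=0$}
The convergence condition in Theorem~\ref{thm:main}~(b) enters only in the form $\zeta_\PP(2\vartheta)<\infty$. For $\vartheta>0$ this is the same as $\sum_{p\in\PP}p^{-2\vartheta}<\infty$. At $\vartheta=0$ the condition must be read as $\zeta_\PP(0)<\infty$, in (b) and in the last sentence of the theorem alike. It then fails for every non-empty $\PP$, finite or not, and so does the upper estimate, as we prove in the next section.

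\section{Affine symbols and sharpness}\label{sec:affine}
All the examples in this section have the form
\begin{equation}\label{eq:affine}
\varphi(s)=c_0s+\vartheta+\sum_{p\in\PP}\gamma_p(1-p^{-s}),\qquad\sum_{p\in\PP}\gamma_p<\infty.
\end{equation}
Unless stated otherwise, $\gamma_p>0$ for every $p\in\PP$. The vectors $\Cp e_{jk}$ and $\Cp e_j$ are then nearly parallel for large $j$. Set $\delta_p(j)=\min(1,(\gamma_p\log j)^{-1/2})$.

\begin{lemma}\label{lem:parallel}
For $j\geq2$ and $k\in\MM(\PP)$, define $\varepsilon(j,k)$ by
\[\|\Cp e_{jk}-k^{-\vartheta}\Cp e_j\|=\varepsilon(j,k)k^{-\vartheta}\Phi(j).\]
Then $\varepsilon(j,k)\ll(\log k)\big(\max_{p|k}\delta_p(j)+\sum_{p\in\PP}\gamma_p\delta_p(j)\big)$. In particular, $\varepsilon(j,k)\to0$ as $j\to\infty$ for fixed $k$.
\end{lemma}
\begin{proof}
Let $\psi(\chi)=\sum\gamma_p(1-\chi(p))$. The number $\varepsilon(j,k)$ is the norm of $1-\chi(k)^{c_0}k^{-\psi}$ in $L^2(\nu)$, where $d\nu=\Phi(j)^{-2}j^{-2u}\,d\mu$. Since $\mre\psi\geq0$,
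\[|1-\chi(k)^{c_0}k^{-\psi}|\leq c_0\sum_{p^a\|k}a|1-\chi(p)|+(\log k)\sum_{p\in\PP}\gamma_p|1-\chi(p)|.\]
Under $\nu$, the argument $\alpha\in(-\pi,\pi]$ of $\chi(p)$ has density proportional to the function $\exp(-4\gamma_p(\log j)\sin^2(\alpha/2))$. Hence $\|1-\chi(p)\|_{L^2(\nu)}\ll\delta_p(j)$, and the triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(b): Necessity]
Suppose that $0\leq\vartheta<1/2$ and $\zeta_\PP(2\vartheta)=\infty$. After shrinking $\PP$, we may assume in addition that $\sum_{p\in\PP}p^{-1}<\infty$. Indeed, if $\vartheta=0$ we keep a single prime. Otherwise we keep a union of disjoint finite sets $\PP_i$, $i\geq1$, such that $1\leq\sum_{p\in\PP_i}p^{-2\vartheta}\leq2$ and $p^{2\vartheta-1}\leq2^{-i}$ on $\PP_i$. Now $\MM(\PP^\perp)$ has positive density, so there is $C=C(\PP)$ such that it has at least $n$ elements in $(n,Cn]$ for all large $n$.

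Let $\varphi$ be as in \eqref{eq:affine}. Fix $K\geq1$, and put $S=\sum k^{-2\vartheta}$ and $f_j=\sum k^{-\vartheta}e_{jk}$, with both sums taken over $k\in\MM(\PP)\cap[1,K]$. Then $\|f_j\|=\sqrt S$, and $\|\Cp f_j\|=(S+o(1))\Phi(j)$ by Lemma~\ref{lem:parallel}. For $j\in\MM(\PP^\perp)$ the vectors $f_j$ are orthogonal, and so are their images by Lemma~\ref{lem:orth}. Hence
\[a_n(\Cp)\geq(\sqrt S+o(1))\Phi(Cn)\geq(\sqrt S+o(1))\Phi(C)\Phi(n).\]
Letting $K\to\infty$, we find that $a_n(\Cp)/\Phi(n)\to\infty$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\varphi$ be as in \eqref{eq:affine} with $\vartheta>1/2$. Let $\Sm\subseteq\PP$ be finite, $Z=\zeta_\Sm(1)$, $n\geq2^{|\Sm|}$ and $1\leq K\leq n$. Suppose that $\varepsilon(j,k)\leq\varepsilon\leq1/2$ whenever $j>n/K$ and $k\in\MM(\Sm)\cap[1,K]$. Then, with a constant depending only on $\vartheta$,
\[a_{4n}(\Cp)^2\ll\Phi(n)^2\Big(Z^{-2\vartheta}+\sum_{k\in\MM(\Sm),\ k>K}\frac1k+\varepsilon^2\Big).\]
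\end{lemma}
\begin{proof}
By inclusion--exclusion,
\begin{equation}\label{eq:legendre}
|\MM(\Sm^\perp)\cap[1,x]|\leq x/Z+2^{|\Sm|}\leq2x/Z,\qquad x\geq nZ.
\end{equation}
Let $V$ be spanned by $\Cp\mathscr{P}_n$ and the vectors $\Cp e_j$ with $j\in\MM(\Sm^\perp)$ and $j\leq nZ$. Then $\dim V\leq3n$, and we apply \eqref{eq:HS}. Factor each $l>n$ as $l=jk$ with $j\in\MM(\Sm^\perp)$ and $k\in\MM(\Sm)$. We always have $\dist(\Cp e_l,V)\leq\Phi(l)\leq(n/l)^\vartheta\Phi(n)$.

By \eqref{eq:legendre} and partial summation, the terms with $j>nZ$ contribute at most
\[\Phi(n)^2\zeta(2\vartheta)\sum_{j\in\MM(\Sm^\perp),\ j>nZ}(n/j)^{2\vartheta}\ll n\Phi(n)^2Z^{-2\vartheta}.\]
Each $k>K$ contributes at most $\Phi(n)^2\sum_{j>n/k}(n/(jk))^{2\vartheta}\ll n\Phi(n)^2/k$. In the remaining terms $\Cp e_j\in V$ and $\varepsilon(j,k)\leq\varepsilon$, so that
\[\dist(\Cp e_l,V)\leq\varepsilon k^{-\vartheta}\Phi(j)\leq2\varepsilon\Phi(l).\]
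These terms contribute $O(\varepsilon^2n\Phi(n)^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(a): Necessity]
Suppose that $\sum_{p\in\PP}p^{-1}=\infty$. If $\vartheta>1/2$, take any symbol \eqref{eq:affine}. In Lemma~\ref{lem:small}, let first $n\to\infty$, then $K\to\infty$, and finally let $\Sm$ exhaust $\PP$. This shows that $a_n(\Cp)=o(\Phi(n))$.

For $\vartheta=1/2$ we use Baire's theorem in the closed subset
\[\Gamma=\Big\{\gamma\in\ell^2(\PP):\gamma_p\geq0,\ \sum_p\gamma_p\leq1\Big\}\]
of $\ell^2(\PP)$. To $\gamma\in\Gamma$ we associate $\varphi(s)=c_0s+3/2-\sum\gamma_pp^{-s}$, for which $\vartheta=3/2-\sum\gamma_p\geq1/2$. The map $\gamma\mapsto\Cp e_l$ is Lipschitz with constant $\log l$. Together with \eqref{eq:tail}, this shows that $\gamma\mapsto\Cp$ is continuous in operator norm. The sets
\[U_i=\Big\{\gamma:\sum\gamma_p>1-1/i\Big\},\qquad V_i=\{\gamma:a_n(\Cp)<\Phi(n)/i\text{ for some }n\geq i\}\]
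are thus open in $\Gamma$. Each $U_i$ is dense, since the missing mass can be spread evenly over many primes at arbitrarily small cost in $\ell^2$. By the case already treated, $V_i$ contains the dense set of all $\gamma$ with positive entries and $\sum\gamma_p<1$. Any $\gamma\in\bigcap_i(U_i\cap V_i)$ gives a symbol with $\vartheta=1/2$ and $\liminf a_n(\Cp)/\Phi(n)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loglog}: Sharpness]
In \eqref{eq:affine}, let $\vartheta>1/2$ and $\gamma_p=p^{-3}$ for every prime $p$. Let $\Sm$ consist of the primes up to $(\log n)^{1/6}$, and let $\log K=(\log n)^{1/8}$. Then $Z\asymp\log\log n$, and by Lemma~\ref{lem:parallel} we may take $\varepsilon\ll(\log n)^{-1/8}$ in Lemma~\ref{lem:small}. Moreover,
\[\sum_{k\in\MM(\Sm),\ k>K}\frac1k\leq\sum_{k\in\MM(\Sm)}\frac{\log k}{k\log K}=\frac Z{\log K}\sum_{p\in\Sm}\frac{\log p}{p-1}\ll\frac{(\log\log n)^2}{(\log n)^{1/8}}.\]
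Hence $a_n(\Cp)\ll(\log\log n)^{-\vartheta}\Phi(n)$. Now let $k$ be the least power of $2$ exceeding $\log\log n$. Then $\varepsilon(n,k)\to0$, and the lower bound of Theorem~\ref{thm:loglog} gives
\[a_n(\Cp)\gg\Phi(n\log\log n)\geq\Phi(nk)\gg(\log\log n)^{-\vartheta}\Phi(n).\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:compact}}\label{sec:compact}
We first transfer the sub-mean value property from the unit disc.

\begin{lemma}\label{lem:submean}
If $\varphi\in\Gp$ and $\Delta\subseteq\mathbb{C}_0$ is a disc with center $w_0$, then $N_\varphi(w_0)\leq|\Delta|^{-1}\int_\Delta N_\varphi\,dA$.
\end{lemma}
\begin{proof}
For $T>0$, the function
\[N^T(w)=\frac T2\sum_{\varphi(s)=w}\log\Big|\frac{s+T}{s-T}\Big|=\frac T4\sum_{\varphi(s)=w}\log\Big(1+\frac{4T\mre s}{|s-T|^2}\Big)\]
is a multiple of the counting function of a self-map of the unit disc, composed with a conformal map. By \cite[Sec.~4.6]{Shapiro87}, it satisfies the stated inequality if $\varphi(T)\notin\Delta$, which holds for large $T$. Each term tends to $\mre s$ as $T\to\infty$. Since $\mre s\leq\mre w$, we also have $N^T(w)\leq T^2(T-\mre w)^{-2}N_\varphi(w)$ for $T>\mre w$. Let $T\to\infty$.
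\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}: Sufficiency]
Fix $A>0$. For $x\geq2$, put
\[\varepsilon_x=\sup_{0<\sigma\leq A/\log x}c_0\Lambda_\varphi(\sigma,e^{A/\sigma})/\sigma.\]
Let $f(s)=\sum_{n>x}b_nn^{-s}$ be a Dirichlet polynomial. For each $\sigma$, split $f'$ at the frequency $n=e^{A/\sigma}$. The lower part vanishes unless $\sigma\leq A/\log x$. We estimate it by $\Lambda_\varphi$, and the upper part by \eqref{eq:littlewood}, to get
\[c_0Q_\sigma(f')\leq2\sigma\sum_{n>x}|b_n|^2(\log n)^2n^{-2\sigma}\big(\varepsilon_x+\mathbf{1}_{\{\sigma\log n>A\}}\big).\]
Lemma~\ref{lem:stanton} now gives $\|\Cp f\|^2\leq2(\varepsilon_x+(1+2A)e^{-2A})\|f\|^2$. Letting $x\to\infty$ and then $A\to\infty$, we see that the norm of $\Cp$ on $\mathscr{P}_x^\perp$ tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}: Necessity]
Fix $A>0$, and let $\sigma$ be so small that $x=e^{A/\sigma}\geq2$. Choose an integer $m\in(x,x^2]$. Let $\eta(x)$ be the norm of $\Cp$ on $\mathscr{P}_x^\perp$; by compactness, $\eta(x)\to0$ as $\sigma\to0^+$. Given a unit vector $f\in\mathscr{P}_x$, define a Dirichlet polynomial $g$ by $g'(s+\sigma)=m^{-s}f(s)$ and $g(+\infty)=0$. Its frequencies lie in $(x,x^3]$, so
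\[\|\Cp g^{(k)}\|\leq\eta(x)e^{3A}\frac\sigma A\Big(\frac{3A}\sigma\Big)^k,\qquad k\geq0.\]
Let $\Delta$ be the disc with center $\sigma$ and radius $\sigma/2$. We apply Lemma~\ref{lem:submean} to each $\varphi_\chi$, and expand $g'_{\chi^{c_0}}(\sigma)$ in a Taylor series about $w\in\Delta$. Minkowski's inequality and Lemma~\ref{lem:stanton} give
\begin{align*}
Q_\sigma(g')^{1/2}&\leq\Big(\frac1{|\Delta|}\int_\Delta\int_\Ti|g'_{\chi^{c_0}}(\sigma)|^2N_\chi(w)\,d\mu(\chi)\,dA(w)\Big)^{1/2}\\
&\leq\sum_{k=0}^\infty\frac{(\sigma/2)^k}{k!}\Big(\frac1{|\Delta|}\int_\Delta Q_w(g^{(k+1)})\,dA(w)\Big)^{1/2}\\
&\leq\sum_{k=0}^\infty\frac{(\sigma/2)^k}{k!}\frac{\|\Cp g^{(k)}\|}{\sqrt\sigma}\leq\frac{e^{9A/2}}A\eta(x)\sqrt\sigma.
\end{align*}
Since $Q_\sigma(g')=\int|f^\ast(\chi^{c_0})|^2N_\chi(\sigma)\,d\mu$, we have $\Lambda_\varphi(\sigma,x)\leq A^{-2}e^{9A}\eta(x)^2\sigma$, as required. The last assertion of the theorem is the case $f=1$.
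\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Let $\PP$ be the set of $d$ primes in question, and let $m(\sigma)$ be the supremum in the statement. Given $\xi$ and a small $\sigma$, put $D=\lfloor1/(c_0\sigma)\rfloor$ and
\[f(s)=\prod_{p\in\PP}\frac1{\sqrt D}\sum_{k=0}^{D-1}\xi(p)^{-c_0k}p^{-ks}.\]
This is a unit vector in $\mathscr{P}_{e^{A/\sigma}}$ for $A=\sum_{p\in\PP}\log p$. On $I(\xi,\sigma)$ we have $|f^\ast(\chi^{c_0})|^2\geq(D\cos^21)^d\gg\sigma^{-d}$. Hence $m(\sigma)\ll\Lambda_\varphi(\sigma,e^{A/\sigma})$ for this $A$.

Conversely, let $A$ be arbitrary and $f\in\mathscr{P}_{e^{A/\sigma}}$. With the coordinates outside $\PP$ frozen, $F(\chi)=f^\ast(\chi^{c_0})$ is a trigonometric polynomial on $\mathbb{T}^d$ of degree at most $R/\sigma$ in each variable, where $R=c_0A/\log2$. Taylor's formula in the angular variables gives
\[\sup_{I(\xi,\sigma)}|F|\leq\sum_\alpha\frac{\sigma^{|\alpha|}}{\alpha!}|\partial^\alpha F(\xi)|.\]
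As a function of $\xi$, the right-hand side has $L^2$-norm at most $e^{dR}\|F\|_{L^2}$. Therefore
\[\int_{\mathbb{T}^d}|F|^2N_\chi(\sigma)\,d\mu=\int_{\mathbb{T}^d}\int_{I(\xi,\sigma)}\frac{|F(\chi)|^2N_\chi(\sigma)}{\mu(I(\xi,\sigma))}\,d\mu(\chi)\,d\mu(\xi)\leq e^{2dR}m(\sigma)\|F\|_{L^2}^2.\]
Integration over the frozen coordinates yields $\Lambda_\varphi(\sigma,e^{A/\sigma})\leq e^{2dR}m(\sigma)$. The corollary now follows from Theorem~\ref{thm:compact}.
\end{proof}

\section{Compact operators with large counting functions}\label{sec:counter}
For two primes, $N_\varphi$ is sensitive to the behavior of the symbol on the single curve $t\mapsto(p^{-it},q^{-it})$, which has measure zero in $\mathbb{T}^2$. We construct a symbol whose real part vanishes almost everywhere on a segment of this curve, but grows rapidly away from it.

\begin{lemma}\label{lem:F}
There is an analytic function $F$ on $\mathbb{C}_0$ with $\mre F(w)\gg\min(1,\mre w)^{1/5}$ whose non-tangential limits are finite and purely imaginary almost everywhere.
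\end{lemma}
\begin{proof}
Consider the probability measure on $[0,1)$ under which the binary digits are independent and equal to $0$ with probability $2^{-6/5}$. Its $1$-periodic extension $\nu$ is singular, by the law of large numbers. A dyadic interval of length $\ell\leq1$ has measure at least $\ell^{6/5}$. Let $\mre F$ be the Poisson integral of $\nu$. Then
\[\mre F(x+iy)\geq\frac{\nu([y-x,y+x])}{2\pi x}\gg\min(1,x)^{1/5},\]
and the statement about boundary values is Fatou's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}~(a)]
Let $\lambda=\log p/\log(pq)$. Define $U_1$ and $U_2$ on $\mathbb{T}$ by
\[U_1(e^{i\lambda x})=-\lambda\cos x,\qquad U_2(e^{i(1-\lambda)x})=-(1-\lambda)\cos x,\qquad|x|<1,\]
and let them equal $3$ outside these arcs. Let $H_1$ and $H_2$ be their Herglotz integrals, and put
\[H(z_1,z_2)=z_1z_2+H_1(z_1)+H_2(z_2).\]
Then $\mre H$ is the Poisson integral of $U=\mre(z_1z_2)+U_1(z_1)+U_2(z_2)$. At the point $(e^{i\lambda x},e^{i(1-\lambda)x'})$, with $|x|,|x'|<1$, the concavity of the cosine gives
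\[U=\cos(\lambda x+(1-\lambda)x')-\lambda\cos x-(1-\lambda)\cos x'\geq\frac{\lambda(1-\lambda)}4(x-x')^2,\]
and $U=0$ if $x=x'$. Elsewhere on $\mathbb{T}^2$ we have $U\geq1$. Thus $\mre H>0$ in the bidisc. With $F$ from Lemma~\ref{lem:F}, set
\[\varphi(s)=c_0s+F(h(s)),\qquad h(s)=H(p^{-s},q^{-s}).\]
Since $F\circ H$ is analytic in the bidisc and has positive real part, $\varphi$ lies in $\Gp$ and $\varphi_0$ is supported on $\{p,q\}$.

We first check compactness. Almost everywhere on $\mathbb{T}^2$ we have $u\gg\min(1,U)^{1/5}$. As $|x-x'|^{-4/5}$ is locally integrable, $u^{-2}$ is in $L^1(\mathbb{T}^2)$. The restriction $\mathscr{C}_{\varphi,j}$ of $\Cp$ to $\Ht_j$ satisfies
\[\|\mathscr{C}_{\varphi,j}\|_{S_2}^2=\int_{\mathbb{T}^2}\frac{j^{-2u}\,d\mu}{(1-p^{-2u})(1-q^{-2u})}\ll\int_{\mathbb{T}^2}j^{-2u}(1+u^{-2})\,d\mu.\]
This is finite for each $j$, and tends to $0$ as $j\to\infty$ by dominated convergence. By Lemma~\ref{lem:orth}, $\Cp$ is compact.

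Next let $t_0=1/\log(pq)$. The positive harmonic function $\mre h$ tends to $0$ at each point $it$ with $|t|<t_0$. By reflection, $h$ is analytic across this segment, and $h'>0$ there. So $h$ maps the segment diffeomorphically into the imaginary axis and preserves non-tangential approach. By Lemma~\ref{lem:F}, the boundary value $\varphi(it)$ is finite and purely imaginary for almost every $t\in(-t_0,t_0)$.

We show that this is incompatible with \eqref{eq:shapiro}. The bounded function $G=1/(1+\varphi)$ satisfies $|G|^2\leq\mre G$, and $\sigma\mre G(\sigma)\leq1$ for $\sigma>0$. Letting $\sigma\to\infty$ in the Poisson representation of $\mre G$ gives $\int\mre G(it)\,dt\leq\pi$. Hence $G$ belongs to the Hardy space $H^2(\mathbb{C}_0)$. So does $f_\tau\circ\varphi$, where $f_\tau(w)=e^{-\tau w}/(1+w)$ and $\tau>0$. By the Littlewood--Paley formula for $H^2(\mathbb{C}_0)$ and a change of variables,
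\begin{align*}
0<\int_{-t_0}^{t_0}|G(it)|^2\,dt&\leq\int_{\mathbb{R}}|f_\tau(\varphi(it))|^2\,dt=4\int_{\mathbb{C}_0}|f_\tau'|^2N_\varphi\,dA\\
&\leq4\pi(\tau+1)^2\int_0^\infty e^{-2\tau\sigma}\sup_{t\in\mathbb{R}}N_\varphi(\sigma+it)\,d\sigma.
\end{align*}
If \eqref{eq:shapiro} held, then by \eqref{eq:littlewood} the last expression would tend to $0$ as $\tau\to\infty$.
\end{proof}

The second example works for a different reason: an integer up to $e^{A/\sigma}$ has only $O(1/\sigma)$ prime factors.

\begin{proof}[Proof of Theorem~\ref{thm:counter}~(b)]
Let $\gamma_j=cj^{-3/2}$, where $c>0$ is so small that $\sum\gamma_j\log p_j<1$, and put
\[\varphi(s)=s+\sum_{j=1}^\infty\gamma_j(1-p_j^{-s}).\]
Then $\mre\varphi'>0$ in $\mathbb{C}_0$, so $\varphi$ is univalent. For $\sigma>0$ we have $N_\varphi(\varphi(\sigma))=\sigma\geq\varphi(\sigma)/2$, so \eqref{eq:shapiro} fails.

Suppose that $0<\sigma<1$ and $N_\chi(\sigma)>0$. Choose $s\in\mathbb{C}_0$ with $\varphi_\chi(s)=\sigma$, and put $z_j=\chi(p_j)p_j^{-s}$. Then
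\[\sum\gamma_j|1-z_j|^2\leq2\sum\gamma_j\mre(1-z_j)\leq2\sigma,\qquad|s|\leq\sigma+\sum\gamma_j|1-z_j|\ll\sqrt\sigma.\]
Since $|z_j-\chi(p_j)|\leq|s|\log p_j$ and $\sum\gamma_j(\log p_j)^2<\infty$, we get $\sum\gamma_j|1-\chi(p_j)|^2\ll\sigma$. Let $J=\lceil\sigma^{-3/2}\rceil$ and $g=J^{-1}\sum_{j\leq J}e_{p_j}$. It follows that
\[|1-g^\ast(\chi)|^2\leq\frac1J\sum_{j\leq J}|1-\chi(p_j)|^2\ll\frac\sigma{J\gamma_J}\ll\sigma^{1/4}.\]
For small $\sigma$, this and \eqref{eq:littlewood} give $N_\chi(\sigma)\leq4\sigma|g^\ast(\chi)|^2$ for every $\chi\in\Ti$.

If $f\in\mathscr{P}_{e^{A/\sigma}}$, then every frequency of $fg$ has at most $1+2A/\sigma$ prime factors. The Cauchy--Schwarz inequality, applied to each coefficient, shows that $\|fg\|^2\leq(1+2A/\sigma)\|f\|^2/J$. Hence
\[\Lambda_\varphi(\sigma,e^{A/\sigma})\leq4(\sigma+2A)\sigma^{3/2}=o(\sigma),\]
and $\Cp$ is compact by Theorem~\ref{thm:compact}.
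\end{proof}

\end{document}
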